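\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{mathrsfs}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}{Question}

\newcommand{\pp}{\mathcal{P}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\jj}{\mathcal{J}}
\newcommand{\nn}{\mathcal{N}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\msa}{\mathscr{A}}
\newcommand{\msb}{\mathscr{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\up}{\upharpoonright}
\newcommand{\ra}{\rightarrow}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Pro}{\mathrm{Pr}_1}

\begin{document}

\title{Strong colorings without S spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finite $n\geq 2$, we construct a model with no S spaces in which $\Pro(\omega_1,n,\omega)$ holds and $\Pro(\omega_1,n+1,\omega)$ fails. So the nonexistence of S spaces is strictly weaker than the partition relation from which Todorcevic derived it. We show that it remains strictly weaker under Martin's axiom. No large cardinals are used. We also answer a question of Peng by showing that $\diamondsuit^+$ implies the existence of a thin Kurepa family.
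\end{abstract}

\maketitle

\section{Introduction}

Topological counterexamples of size $\omega_1$ are often read off from colorings of pairs, and they are often ruled out by positive partition relations. The S space problem is the standard example of both. We show that in this case the topological statement and the partition relation are not equivalent.

An \emph{S space} is a regular hereditarily separable space that is not Lindel\"of. Let (S) be the assertion that there are no S spaces. Todorcevic \cite{T83} proved the consistency of (S) by forcing the stronger relation $\omega_1\ra(\omega_1,(\omega_1;\mathrm{fin}\ \omega_1))^2$, which we denote by (P):
\begin{itemize}
\item Every $c:[\omega_1]^2\ra 2$ either has an uncountable $0$-homogeneous set, or admits an uncountable $A\subseteq\omega_1$ and an uncountable pairwise disjoint $\msb\subseteq[\omega_1]^{<\omega}$ such that $c$ takes the value $1$ on $\{\alpha\}\times b$ whenever $\alpha\in A$, $b\in\msb$ and $\alpha<\min(b)$.
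\end{itemize}
The usual derivations of (S), from PFA or from the P-ideal dichotomy PID together with $\mathfrak p>\omega_1$, also give (P) (see \cite{T89}, \cite{T11}). Martin's axiom does not imply (S) (see \cite{Sz}).

On the negative side, $\Pro(\omega_1,\kappa,\omega)$ is the following statement (\cite{Galvin}, \cite{Shelah94}):
\begin{itemize}
\item There is $c:[\omega_1]^2\ra\kappa$ such that for every $0<k<\omega$, every uncountable pairwise disjoint $\msa\subseteq[\omega_1]^k$ and every $i<\kappa$, there are $a,b\in\msa$ with $\max(a)<\min(b)$ such that $c$ is constantly $i$ on $a\times b$.
\end{itemize}
If a finite bound on $k$ is fixed in advance, such colorings exist in ZFC. This was proved by Peng and Wu \cite{PW18}, building on \cite{T87} and \cite{Moore}. With no bound, even two colors contradict MA$_{\omega_1}$, while $\mathfrak b=\omega_1$ gives infinitely many colors \cite{T89}.

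It is easy to see that $\Pro(\omega_1,2,\omega)$ refutes (P). A standard coding turns a witness to $\Pro(\omega_1,\omega,\omega)$ into an S space (see \cite{Shelah94}, \cite{T89}). Our main result shows that no finite number of colors is enough for an S space, and that each additional color gives a strictly stronger statement.

\begin{thm}\label{thm main}
Let $2\leq n<\omega$. The conjunction of the following statements is consistent relative to {\rm ZFC}.
\begin{enumerate}[(i)]
\item There are no S spaces.
\item $\Pro(\omega_1,n,\omega)$ holds, with a coherent witness.
\item $\Pro(\omega_1,n+1,\omega)$ fails.
\item {\rm MA}$_{\omega_1}$ holds for posets with property {\rm K}.
\end{enumerate}
\end{thm}

In particular, (S) does not imply (P). Full Martin's axiom must fail in these models, but adding it to (S) does not restore the implication.

\begin{thm}\label{thm MA}
It is consistent relative to {\rm ZFC} that {\rm MA}$+2^\omega=\omega_2$ holds, there are no S spaces, and both {\rm (P)} and {\rm PID} fail.
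\end{thm}

Models of (S) in which MA$_{\omega_1}$ fails are known (see, e.g., \cite{CZ}). We know of no earlier model of (S) in which (P) fails, and of no earlier separation of the statements $\Pro(\omega_1,n,\omega)$ for finite $n$.

Our starting point is Peng's paper \cite{Peng}, which continues \cite{PW24}. It produces, in Suslin extensions, a \emph{coherent} witness to $\Pro(\omega_1,2,\omega)$ with strong homogeneity properties. This suggests that a coherent strong coloring can coexist with a large amount of Ramsey theory. We do not address the question in \cite{Peng} about PFA$(S)[S]$.

The idea is as follows. A coherent coloring with $n$ colors gives $n$ ways to choose points inside a countable elementary submodel, and a forcing that destroys an S space has to respect all of them. Each way either can avoid any finitely many small neighborhoods, or is trapped in a set with countable closure. In the second case we cut that closure out of the neighborhoods. This can be done finitely many times, which is why $n$ must be finite.

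Several tools are adapted from earlier work. The use of trees of tuples to prove properness is due to Todorcevic (see \cite{T89}), and our side conditions are a variant of his matrices of models \cite{T85}. The iteration lemma follows the pattern of Miyamoto's theorem on Suslin trees \cite{Miyamoto}. The strategy of either forcing with a ccc poset or adding an uncountable antichain to it goes back to \cite{AS}.

By a separate short argument, we answer Question 2 of \cite{Peng}.

\begin{thm}\label{thm kurepa}
$\diamondsuit^+$ implies that there is a thin Kurepa family.
\end{thm}

The following problem remains.

\begin{question}
Does {\rm (S)} imply that $\Pro(\omega_1,n,\omega)$ fails for some finite $n$?
\end{question}

Section 3 introduces the property of colorings that will be preserved. In Section 4, we derive (S) and the bound on the number of colors from a free set principle. In Section 5, we force this principle and prove Theorems \ref{thm main} and \ref{thm MA}. Section 6 proves Theorem \ref{thm kurepa}.

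\section{Preliminaries}

For nonempty finite sets of ordinals, $a<b$ means $\max(a)<\min(b)$. A family is \emph{non-overlapping} if $<$ orders it linearly. We write $\subseteq^*$ and $=^*$ for inclusion and equality modulo a finite set.

A coloring $c$ of $[\omega_1]^2$ is \emph{coherent} if $\{\alpha<\beta: c(\alpha,\beta)\neq c(\alpha,\gamma)\}$ is finite whenever $\beta<\gamma<\omega_1$.

An \emph{ideal} is a family of countable subsets of $\omega_1$ that is closed under subsets and finite unions and includes $\Fin=[\omega_1]^{<\omega}$. In particular, generated ideals always include $\Fin$.

For a club $C\subseteq\omega_1$, a set $x\subseteq\omega_1$ is \emph{$C$-separated} if $C\cap(\alpha,\beta]\neq\emptyset$ for all $\alpha<\beta$ in $x$.

The letter $M$ denotes a countable elementary submodel of $H(\theta)$, for $\theta$ large and regular, that contains the objects under discussion. Let $\delta_M=M\cap\omega_1$, and let $C_M$ be the intersection of all clubs in $M$. Then $C_M$ is a club with least element $\delta_M$.

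We need two facts about countable support iterations $\langle\pp_\xi:\xi\leq\lambda\rangle$ of proper posets. Both are due to Shelah (see \cite[III.3, VIII.2]{PIF} and \cite{Abraham}).

\begin{fact}\label{fact proper}
$\pp_\lambda$ is proper. Moreover, suppose $\xi<\eta\leq\lambda$ are in $M$, $q$ is $(M,\pp_\xi)$-generic, and $q$ forces that $\dot p\in\pp_\eta\cap M$ and $\dot p\up\xi\in\dot G_\xi$. Then some $(M,\pp_\eta)$-generic $q'$ with $q'\up\xi=q$ forces $\dot p\in\dot G_\eta$.
\end{fact}

Say $\qq$ has the \emph{isomorphism property} if the following holds.
\begin{itemize}
\item Let $M,M'$ be countable elementary submodels of $H(\theta)$, equipped with a well-ordering, that contain $\qq$. Let $h:M\ra M'$ be an isomorphism that is the identity on $M\cap M'$. Then for every $p\in\qq\cap M$, some $(M,\qq)$-generic $q\leq p,h(p)$ forces $r\in\dot G\leftrightarrow h(r)\in\dot G$ for all $r\in\qq\cap M$.
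\end{itemize}
This implies Shelah's $\aleph_2$-p.i.c. Every ccc poset with underlying set $\omega_1$ has this property, with $q=p$.

\begin{fact}\label{fact pic}
Assume {\rm CH} and $\lambda=\omega_2$. If all iterands are forced to have the $\aleph_2$-p.i.c., then $\pp_{\omega_2}$ is $\omega_2$-cc and $\pp_\xi$ preserves {\rm CH} for every $\xi<\omega_2$.
\end{fact}

\section{Good colorings}

In Sections 3--5, $2\leq n<\omega$, the colors are the elements of $\mathbb Z_n$, $c:[\omega_1]^2\ra\mathbb Z_n$ is coherent, and $\Gamma$ is a subgroup of $\mathbb Z_n$. We use $\Gamma=\{0\}$ for Theorem \ref{thm main}, and $n=2$, $\Gamma=\mathbb Z_2$ for Theorem \ref{thm MA}.

\begin{defn}
An \emph{array} is a sequence $\ba=\langle a_\alpha:\alpha\in A\rangle$, where $A\subseteq\omega_1$ is uncountable and $a_\alpha\in\omega_1^K$ for a fixed finite $K\subseteq\omega$, such that the sets
\[\supp(\alpha)=\{\alpha\}\cup\mathrm{ran}(a_\alpha)\]
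satisfy $\supp(\alpha)<\supp(\beta)$ for $\alpha<\beta$ in $A$. We call $A$ the \emph{index set} and $K$ the \emph{coordinate set}. $K$ may be empty.

An array $\ba'$ \emph{extends} $\ba$ if $A'\subseteq A$, $K'\supseteq K$ and $a'_\alpha\up K=a_\alpha$ for $\alpha\in A'$. It is a \emph{subarray} if also $K'=K$.
\end{defn}

We rename coordinates freely. Suppose two arrays agree on their common coordinates and one index set is contained in the other. Then they have a common extension, obtained by thinning the smaller index set until the unions of the supports are non-overlapping.

For $a\in\delta^K$, let $c(a,\delta)=\langle c(a(u),\delta):u\in K\rangle$. For a \emph{pattern} $s\in\mathbb Z_n^K$, let
\[Y(\ba,s,\delta)=\{\alpha\in A:\supp(\alpha)\subseteq\delta\text{ and }c(a_\alpha,\delta)=s\}.\]
For $i\in\mathbb Z_n$, the pattern $s+i$ is obtained by adding $i$ to every coordinate of $s$.

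\begin{defn}
Let $\jj$ be an ideal.
\begin{enumerate}
\item A pattern $s$ is \emph{$\jj$-small} for $\ba$ if $Y(\ba,s,\delta)\in\jj$ for all $\delta<\omega_1$. Otherwise it is \emph{$\jj$-positive}.
\item $\sigma$ is \emph{$\jj$-full} for $\ba$ if $\sigma\in\Gamma^K$ and $\sigma+i$ is $\jj$-positive for every $i\in\mathbb Z_n$.
\item $\jj$ is \emph{free over $B$} if every array indexed by a subset of $B$ has a $\jj$-full pattern.
\item $c$ is \emph{good} if $\Fin$ is free over $\omega_1$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem basic}
\begin{enumerate}[(i)]
\item $Y(\ba,s,\delta)=^*Y(\ba,s,\delta')\cap\delta$ for $\delta<\delta'$.
\item If $\ba'$ extends $\ba$ and $s'\supseteq s$, then $Y(\ba',s',\delta)\subseteq Y(\ba,s,\delta)$. So smallness passes to extensions, while positivity and fullness pass to restrictions.
\item If $s$ is $\jj$-positive for $\ba$ and $c,\ba,\jj\in M$, then $Y(\ba,s,\delta_M)\notin\jj$.
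\end{enumerate}
\end{lem}
\begin{proof}
(i) holds because $c$ is coherent, the supports are disjoint, and at most one support meets both $\delta$ and its complement. (ii) is immediate. For (iii), elementarity gives $\delta<\delta_M$ with $Y(\ba,s,\delta)\notin\jj$. Now apply (i).
\end{proof}

\begin{lem}\label{lem negative}
Suppose $c$ is good.
\begin{enumerate}[(i)]
\item If $\Gamma=\{0\}$, then $c$ witnesses $\Pro(\omega_1,n,\omega)$.
\item If $n=2$, then {\rm (P)} and {\rm PID} fail.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Thin a given family to a non-overlapping one, and view it as an array indexed by the least elements. For each color $i$, there is $\delta$ such that $c$ is constantly $i$ on $a\times\{\delta\}$ for infinitely many members $a\subseteq\delta$. Take a member $b$ above $\delta$. By coherence, $c$ is constantly $i$ on $a\times b$ for all but finitely many of these $a$.

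(ii) Applying goodness to the arrays $a_\alpha=\langle\alpha\rangle$, we get
\begin{enumerate}
\item for every uncountable $A$ and $i<2$, $\{\alpha\in A\cap\delta:c(\alpha,\delta)=i\}$ is infinite for some $\delta$.
\end{enumerate}
By coherence, for every finite $b$ above this $\delta$ there is $\alpha\in A\cap\delta$ with $c$ constantly $i$ on $\{\alpha\}\times b$. Taking $i=1$ refutes the first alternative of (P), and taking $i=0$ refutes the second.

The sets $\{\alpha<\delta:c(\alpha,\delta)=1\}$ are $\subseteq^*$-increasing in $\delta$, so they generate a P-ideal $\jj$. By (1) and coherence, every uncountable set has an infinite subset in $\jj$ and a countable subset not in $\jj$. So PID fails.
\end{proof}

\begin{lem}\label{lem Cohen}
After adding a Cohen real, there is a good coherent coloring.
\end{lem}
\begin{proof}
Fix injections $e_\beta:\beta\ra\omega$ with $e_\beta=^*e_\gamma\up\beta$ for $\beta<\gamma<\omega_1$. Let $r:\omega\ra\mathbb Z_n$ be Cohen generic and, as in \cite{T87}, let $c(\alpha,\beta)=r(e_\beta(\alpha))$.

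Every array in $V[r]$ has a subarray $\ba\in V$. Choose $\delta$ above infinitely many of its supports. The corresponding finite sets $e_\delta[\mathrm{ran}(a_\alpha)]$ are pairwise disjoint, and their sequence is in $V$. So for every $i$, $r$ is constantly $i$ on infinitely many of them. Thus the zero pattern is $\Fin$-full.
\end{proof}

Say $O\subseteq\mathbb Z_n^K$ is a \emph{transversal} if for every $\sigma\in\Gamma^K$ there is $i$ with $\sigma+i\in O$. An \emph{obstruction} is a pair $(\ba,O)$ such that $O$ is a transversal and $c(a_\alpha,\beta)\notin O$ for all $\alpha<\beta$ in $A$.

\begin{lem}\label{lem obstruction}
\begin{enumerate}[(i)]
\item If $(\ba,O)$ is an obstruction, then every $s\in O$ is $\Fin$-small for $\ba$. The coloring $c$ is good iff there is no obstruction.
\item Suppose $\qq$ is ccc and does not force that $c$ is good. Then there are an array $\bb=\langle b_\alpha:\alpha\in B\rangle$, a transversal $O$ and conditions $q_\alpha\in\qq$ for $\alpha\in B$ such that $c(b_\alpha,\beta)\notin O$ whenever $\alpha<\beta$ and $q_\alpha,q_\beta$ are compatible.
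\end{enumerate}
\end{lem}
\begin{proof}
(i) The first assertion follows from Lemma \ref{lem basic} (i). It shows that the array of an obstruction has no $\Fin$-full pattern.

Conversely, suppose $\ba$ has no $\Fin$-full pattern. Then the set $O$ of its $\Fin$-small patterns is a transversal. For each $\beta\in A$, only finitely many $\alpha\in A\cap\beta$ have $c(a_\alpha,\beta)\in O$. An uncountable free set for this finite set mapping gives an obstruction.

(ii) Let $q$ force that $(\dot\ba,\check O)$ is an obstruction. Recursively choose $\alpha$, $b_\alpha$ and $q_\alpha\leq q$ such that $q_\alpha$ forces $\alpha\in\dot A$ and $\dot a_\alpha=b_\alpha$, keeping the supports non-overlapping.
\end{proof}

\begin{lem}\label{lem iteration}
Suppose $c$ is good. A countable support iteration of proper posets that preserve the goodness of $c$ also preserves the goodness of $c$.
\end{lem}
\begin{proof}
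We use induction on the length $\lambda$, and may assume that $\lambda$ is a limit. Suppose $p$ forces that $(\dot\ba,\check O)$ is an obstruction. Fix $M$ and let $\delta=\delta_M$. Choose increasing sequences $\langle\lambda_m:m<\omega\rangle$ in $M\cap\lambda$ and $\langle\xi_m:m<\omega\rangle$ in $\delta$, cofinal in these sets, with $\lambda_0=0$.

We construct $(M,\pp_{\lambda_m})$-generic conditions $q_m$ with $q_{m+1}\up\lambda_m=q_m$, and $\pp_{\lambda_m}$-names $\dot p_m$, such that $q_m$ forces the following, where $\dot p_{-1}=\check p$.
\begin{enumerate}
\item $\dot p_m\in\pp_\lambda\cap M$, $\dot p_m\leq\dot p_{m-1}$ and $\dot p_m\up\lambda_m\in\dot G_{\lambda_m}$.
\item For some $\alpha,a\in M$ with $\alpha>\xi_m$ and $c(a,\delta)\in O$, the condition $\dot p_m$ forces $\alpha\in\dot A$ and $\dot a_\alpha=a$.
\end{enumerate}
Let $q_0$ be trivial. Suppose $q_m$ is given and forces $\dot p_{m-1}\up\lambda_m\in\dot G_{\lambda_m}$. Work in $V[G]$, where $q_m\in G\subseteq\pp_{\lambda_m}$. Here $c$ is good by the induction hypothesis.

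Consider the pairs $(\alpha,a)$ for which some $p'\leq p_{m-1}$ with $p'\up\lambda_m\in G$ forces $\alpha\in\dot A$ and $\dot a_\alpha=a$. By density, there are such pairs with arbitrarily high support. So they include an array in $M[G]$ that lies above $\xi_m$. Some pattern in $O$ is $\Fin$-positive for this array. By Lemma \ref{lem basic} (iii), it has a member $(\alpha,a)\in M$ with $c(a,\delta)\in O$. Choose a corresponding $p'$ in $M[G]$. Since $q_m$ is generic, $p'\in M$, and we let $p_m=p'$. Fact \ref{fact proper} now gives $q_{m+1}$ forcing $\dot p_m\up\lambda_{m+1}\in\dot G_{\lambda_{m+1}}$.

Let $q=\bigcup_m q_m$. As in the proof that properness is preserved, $q$ forces every $\dot p_m$ into $\dot G_\lambda$. So $q$ forces that $p\in\dot G_\lambda$ and that $\bigcup_{s\in O}Y(\dot\ba,s,\delta)$ is infinite. This contradicts Lemma \ref{lem obstruction} (i).
\end{proof}

\section{A free set principle}

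\begin{defn}
$\mathrm F(c)$ is the assertion that $c$ is good and the following holds.
\begin{itemize}
\item Suppose $B\subseteq\omega_1$ is uncountable, $W_\beta\subseteq B\cap\beta$ for $\beta\in B$, and the ideal generated by the sets $W_\beta$ is free over $B$. Then there is an uncountable $X\subseteq B$ such that $\alpha\notin W_\beta$ for all $\alpha<\beta$ in $X$.
\end{itemize}
\end{defn}

To derive (S), we need patterns that remain full when coordinates are added. Say $(\ba,\sigma)$ is \emph{stable} if every extension of $\ba$ has a $\Fin$-full pattern extending $\sigma$. If $c$ is good, then the array on $\omega_1$ with no coordinates, together with the empty pattern, is stable.

\begin{lem}\label{lem stable}
If $(\ba,\sigma)$ is stable and $\ba'$ extends $\ba$, then there are a subarray $\ba''$ of $\ba'$ and $\sigma'\supseteq\sigma$ such that $(\ba'',\sigma')$ is stable.
\end{lem}
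\begin{proof}
Suppose not. List the extensions of $\sigma$ in $\Gamma^{K'}$ as $\tau_1,\dots,\tau_m$. We choose successive extensions $\ba'=\ba^0,\ba^1,\dots,\ba^m$ such that no $\Fin$-full pattern for $\ba^j$ extends $\tau_j$.

Given $\ba^{j-1}$, restrict $\ba'$ to the index set of $\ba^{j-1}$. This subarray is not stable with $\tau_j$, so it has an extension with no $\Fin$-full pattern extending $\tau_j$. Let $\ba^j$ be a common extension of that array and $\ba^{j-1}$, with their coordinates outside $K'$ made disjoint.

By Lemma \ref{lem basic} (ii), no $\Fin$-full pattern for $\ba^m$ extends $\sigma$. This contradicts the stability of $(\ba,\sigma)$.
\end{proof}

\begin{thm}\label{thm S}
$\mathrm F(c)$ implies that there are no S spaces.
\end{thm}
\begin{proof}
A space that is not Lindel\"of has a right separated subspace of type $\omega_1$. So it suffices to find an uncountable discrete subspace of any regular space on $\omega_1$ whose initial segments are open.

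For each $\beta$, choose an open neighborhood $U_\beta$ of $\beta$ with $\overline{U_\beta}\subseteq\beta+1$. Let $\jj$ be the ideal of sets with countable closure. Choose a stable pair $(\ba,\sigma)$ for which
\[I=\{i\in\mathbb Z_n:\sigma+i\text{ is $\jj$-small for }\ba\}\]
has the largest possible size. Then
\begin{enumerate}
\item every extension $\ba'$ of $\ba$ has a $\Fin$-full pattern $\sigma'\supseteq\sigma$ such that $\sigma'+i$ is $\jj$-positive for all $i\notin I$.
\end{enumerate}
To see this, take $(\ba'',\sigma')$ as in Lemma \ref{lem stable}. The set of $i$ for which $\sigma'+i$ is $\jj$-small for $\ba''$ includes $I$, so it equals $I$. Now apply Lemma \ref{lem basic} (ii).

For $\delta<\omega_1$, let $V_\delta$ be the closure of $\bigcup_{i\in I}Y(\ba,\sigma+i,\delta)$. It is countable. Recursively choose an uncountable $B\subseteq A$ and ordinals $\delta_\beta\leq\beta$ for $\beta\in B$ such that
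\begin{enumerate}\setcounter{enumi}{1}
\item $\supp(\alpha)\subseteq\delta_\beta$ for all $\alpha\in B\cap\beta$, and $\beta\notin V_{\delta_\beta}$.
\end{enumerate}
So $U'_\beta=U_\beta\setminus V_{\delta_\beta}$ is a neighborhood of $\beta$. Let $W_\beta=U'_\beta\cap B\cap\beta$, and let $\jj'\subseteq\jj$ be the ideal generated by these sets. We have
\begin{enumerate}\setcounter{enumi}{2}
\item $W_\beta\cap Y(\ba,\sigma+i,\delta)$ is finite for all $\beta\in B$, $i\in I$ and $\delta<\omega_1$.
\end{enumerate}
Indeed, an element $\alpha$ of this set has support contained in $\delta\cap\delta_\beta$ and is not in $V_{\delta_\beta}$. So $c(a_\alpha,\delta)\neq c(a_\alpha,\delta_\beta)$, and by coherence there are only finitely many such $\alpha$.

We check that $\jj'$ is free over $B$. Every array indexed by a subset of $B$ has a common extension with $\ba$. So it suffices to consider an extension $\ba'$ of $\ba$ indexed by a subset of $B$. Take $\sigma'$ as in (1). If $i\notin I$, then $\sigma'+i$ is $\jj'$-positive because $\jj'\subseteq\jj$. If $i\in I$, then some $Y(\ba',\sigma'+i,\delta)$ is infinite, and by (3) it is not in $\jj'$. So $\sigma'$ is $\jj'$-full.

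Let $X\subseteq B$ be given by $\mathrm F(c)$. Then $U'_\beta\cap X=\{\beta\}$ for every $\beta\in X$, so $X$ is discrete.
\end{proof}

\begin{thm}\label{thm colors}
If $\Gamma=\{0\}$ and $\mathrm F(c)$ holds, then $\Pro(\omega_1,n+1,\omega)$ fails.
\end{thm}
\begin{proof}
Fix $d:[\omega_1]^2\ra n+1$. We identify each $i\in\mathbb Z_n$ with the constant pattern $i$.

For $k\leq n$, let $\jj_k$ consist of the countable sets $Y$ with the following property: for every $\gamma<\omega_1$ there is a nonempty finite $e$ above $\gamma$ and above $Y$ such that $d$ is constantly $k$ on $\{\alpha\}\times e$ for only finitely many $\alpha\in Y$. Taking unions of the sets $e$ shows that $\jj_k$ is an ideal.

Choose an array $\ba$ for which $\{(i,k):i\text{ is $\jj_k$-small for }\ba\}$ has the largest possible size. This set is then the same for every extension of $\ba$. Let $I$ be the set of $i$ that are $\jj_k$-small for $\ba$ for all $k\leq n$. For $i\notin I$, choose $k_i$ such that
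\begin{enumerate}
\item $i$ is $\jj_{k_i}$-positive for every extension of $\ba$.
\end{enumerate}
There are at most $n$ numbers $k_i$, so we can fix $k\leq n$ different from all of them.

For each $\delta$, the set $\bigcup_{i\in I}Y(\ba,i,\delta)$ is in $\jj_k$. Let $e_\delta$ witness this, with $e_\delta$ above $\delta$. Choose an uncountable $B\subseteq A$ and $\delta_\beta\leq\beta$ for $\beta\in B$ such that $\supp(\alpha)\cup e_{\delta_\alpha}\subseteq\delta_\beta$ for all $\alpha\in B\cap\beta$. Let
\[W_\beta=\{\alpha\in B\cap\beta:d\text{ is constantly $k$ on }\{\alpha\}\times e_{\delta_\beta}\},\]
and let $\jj$ be the ideal generated by these sets.

To see that $\jj$ is free over $B$, fix an extension $\ba'$ of $\ba$ indexed by a subset of $B$. We show that every $i$ is $\jj$-positive for $\ba'$.\medskip

\textbf{Case 1.} $i\in I$.\medskip

By the choice of $e_{\delta_\beta}$ and coherence, $W_\beta\cap Y(\ba',i,\delta)$ is finite for all $\beta$ and $\delta$. Since $c$ is good, some $Y(\ba',i,\delta)$ is infinite, and this set is not in $\jj$.\medskip

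\textbf{Case 2.} $i\notin I$.\medskip

Suppose $i$ is $\jj$-small for $\ba'$. For each $\delta$, choose a finite $E_\delta\subseteq B$ with $Y(\ba',i,\delta)\subseteq^*\bigcup_{\beta\in E_\delta}W_\beta$. For uncountably many $\delta$, these sets form a $\Delta$-system with root $E$. Let $\ba''$ be the part of $\ba'$ indexed above $E$.

Fix $\eta,\gamma<\omega_1$. Choose $\delta>\eta$ in the $\Delta$-system such that $\delta_\beta>\eta,\gamma$ for all $\beta\in E_\delta\setminus E$. Then
\[Y(\ba'',i,\eta)\subseteq^*\bigcup_{\beta\in E_\delta\setminus E}W_\beta.\]
Let $e=\bigcup_{\beta\in E_\delta\setminus E}e_{\delta_\beta}$. For all but finitely many $\alpha\in Y(\ba'',i,\eta)$, $d$ takes the value $k\neq k_i$ on $\{\alpha\}\times e$. If $e$ is empty, then $Y(\ba'',i,\eta)$ is finite. Since $\gamma$ was arbitrary, $Y(\ba'',i,\eta)\in\jj_{k_i}$. This holds for every $\eta$, contradicting (1).\medskip

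Let $X$ be given by $\mathrm F(c)$. The sets $\{\beta\}\cup e_{\delta_\beta}$ for $\beta\in X$ are non-overlapping, and $d$ is not constantly $k$ on the product of any two of them. Uncountably many of them have the same size. So $d$ does not witness $\Pro(\omega_1,n+1,\omega)$.
\end{proof}

\section{The models}

\subsection{A single step}

In this subsection, $c$ is good. We treat two kinds of tasks together. The first gives $\mathrm F(c)$. The second will add antichains to ccc posets that destroy goodness.

\begin{defn}
A \emph{task} consists of an array $\bb=\langle b_\alpha:\alpha\in B\rangle$ with coordinate set $L$, an ideal $\jj$ that is free over $B$, a set $R\subseteq[B]^\ell$, and sets $W_y\subseteq R$ for $y\in R$, of one of the following kinds.
\begin{enumerate}[{\rm (T1)}]
\item $\ell=1$, $L=\emptyset$ and $R=B$, where $\alpha$ is identified with $\{\alpha\}$. Moreover, $W_\beta\subseteq B\cap\beta$, and these sets generate $\jj$.
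\item $n=\ell=2$, $\Gamma=\mathbb Z_2$ and $\jj=\Fin$. For every club $C$, $R$ has $C$-separated elements with arbitrarily large minimum. For some transversal $O^*\subseteq\mathbb Z_2^L$,
\[W_y=\{x\in R:x<y\text{ and }c(b_\alpha,\min(y))\notin O^*\text{ for both }\alpha\in x\}.\]
\end{enumerate}
A set $F\subseteq R$ is \emph{independent} if it is non-overlapping and $x\notin W_y$ for all $x<y$ in $F$.
\end{defn}

\begin{thm}\label{thm step}
For every task, there is a proper poset with the isomorphism property that preserves the goodness of $c$ and adds an uncountable independent set.
\end{thm}

Fix a task. Let $\mathcal S$ be the set of transitive collapses of countable elementary submodels of $H(\omega_2)$. For $N\in\mathcal S$, let $\delta_N=\omega_1^N$. Write $N<N'$ if $N\in N'$ and $N$ is countable in $N'$. This relation is transitive. Let $N_M$ be the transitive collapse of $M\cap H(\omega_2)$. Then
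\[\{N\in\mathcal S:N<N_M\}=\mathcal S\cap M,\]
\[N_M\cap P(\delta_M)=\{Z\cap\delta_M:Z\in M\cap P(\omega_1)\}.\]

\begin{defn}
$\pp$ consists of the triples $p=(F_p,\nn_p,C_p)$ such that
\begin{enumerate}
\item $F_p\subseteq R$ is finite and independent, and $\nn_p$ is a finite $<$-chain in $\mathcal S$;
\item $C_p$ is a club and $\bigcup F_p$ is $C_p$-separated;
\item for $N\in\nn_p$, the set $C_p\cap\delta_N$ belongs to $N$ and is unbounded in $\delta_N$;
\item there are no $N\in\nn_p$ and $x\in F_p$ with $\min(x)<\delta_N\leq\max(x)$.
\end{enumerate}
We let $q\leq p$ if $F_q\supseteq F_p$, $\nn_q\supseteq\nn_p$ and $C_q\subseteq C_p$.
\end{defn}

Say $q$ is \emph{$M$-adequate} if $N_M\in\nn_q$ and $C_q\setminus\delta_M\subseteq C_M$. Extensions of $M$-adequate conditions are $M$-adequate. Every $p\in\pp\cap M$ has the $M$-adequate extension
\[(F_p,\ \nn_p\cup\{N_M\},\ (C_p\cap\delta_M)\cup C_M).\]

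\begin{lem}\label{lem amalgamation}
Suppose $q$ is $M$-adequate. Then there is $\bar q\in\pp\cap M$ with $q\leq\bar q$ and $F_{\bar q}=F_q\cap M$ that has the following property. If $r\leq\bar q$ is in $M$, and $x\notin W_y$ for all $x\in F_r\setminus F_{\bar q}$ and $y\in F_q\setminus M$, then $r$ is compatible with $q$.
\end{lem}
\begin{proof}
Let $\delta=\delta_M$. Since $C_q\cap\delta\in N_M$, there is $C^*\subseteq\omega_1$ in $M$ with $C^*\cap\delta=C_q\cap\delta$. By elementarity, $C^*$ is a club. Then $\bar q=(F_q\cap M,\nn_q\cap M,C^*)$ is a condition, and $q\leq\bar q$ because $C_M\subseteq C^*$.

Given $r$, let $C=(C_r\cap\delta)\cup(C_q\setminus\delta)$. This is a club containing $\delta$. We have $C\subseteq C_q$ because $C_r\subseteq C^*$, and $C\subseteq C_r$ because $C_M\subseteq C_r$. We check that $(F_r\cup F_q,\nn_r\cup\nn_q,C)$ is a condition.

The elements of $F_r$ are contained in $\delta$, and those of $F_q\setminus M$ are disjoint from $\delta$. So $F_r\cup F_q$ is independent by the hypothesis on $r$, and (2) and (4) hold. Every element of $\nn_r$ is $<N_M$, so $\nn_r\cup\nn_q$ is a chain.

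For $N\in\nn_r$, (3) holds because $C\cap\delta_N=C_r\cap\delta_N$. For $N\in\nn_q\setminus M$, it holds because $C_r\cap\delta\in N_M\subseteq N$ and $C_q\cap\delta_N\in N$.
\end{proof}

The next lemma is the main step. In it, a name for an array is only required to have an index set that is unbounded in $\omega_1^V$.

\begin{lem}\label{lem key}
Suppose $M$ contains a dense open $D\subseteq\pp$ and a name $\dot\ba$ for an array with coordinate set $K$. Let $O\subseteq\mathbb Z_n^K$ be a transversal, let $\xi<\delta_M$, and let $q$ be $M$-adequate. Then there are $r\in D\cap M$ compatible with $q$ and $\alpha,a\in M$ such that
\[\alpha>\xi,\qquad c(a,\delta_M)\in O,\qquad r\Vdash\alpha\in\dot A\wedge\dot a_\alpha=a.\]
\end{lem}
\begin{proof}
Let $\delta=\delta_M$, and assume $K\cap L=\emptyset$. Extending $q$, we may assume that $q\in D$ and that $q$ forces $\alpha^*\in\dot A$ and $\dot a_{\alpha^*}=a^*$, where the support of $\alpha^*$ is disjoint from $\delta$. Take $\bar q$ as in Lemma \ref{lem amalgamation}. By coherence, we may increase $\xi$ so that
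\begin{enumerate}
\item $c(\eta,\min(y))=c(\eta,\delta)$ whenever $\xi<\eta<\delta$ and $y\in F_q\setminus M$.
\end{enumerate}

List $\bigcup(F_q\setminus M)$ as $\beta_0<\dots<\beta_{t-2}$. Choose $\beta_{t-1}\in B\setminus\delta$ above these ordinals so that $\{\beta_j:j<t\}$ is $C_M$-separated. This extra point only ensures that $t\geq 1$. Let $\gamma_0=\delta$ and $\gamma_t=\omega_1$. For $0<j<t$, choose $\gamma_j\in C_M\cap(\beta_{j-1},\beta_j]$. Put
\[K_j=\{u\in K:\gamma_j\leq a^*(u)<\gamma_{j+1}\},\qquad z_j=(\beta_j,\ b_{\beta_j}\cup a^*\up K_j).\]
Every $\gamma\in C_M$ is a limit of supports of $\bb$, so no support of $\bb$ meets both $\gamma$ and its complement. Hence all ordinal entries of $z_j$ lie in $[\gamma_j,\gamma_{j+1})$.

Let $Z_t$ be the set of all sequences
\[\langle(\beta'_j,\ b_{\beta'_j}\cup a\up K_j):j<t\rangle\]
with $\beta'_0<\dots<\beta'_{t-1}$ in $B$, $a\in\omega_1^K$ and all entries above $\xi$, for which some $r\leq\bar q$ in $D$ satisfies the following.
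\begin{enumerate}\setcounter{enumi}{1}
\item $F_r\setminus F_{\bar q}$ is the partition of $\{\beta'_j:j<t-1\}$ into consecutive blocks of size $\ell$.
\item For some $\alpha>\xi$, $r$ forces $\alpha\in\dot A$ and $\dot a_\alpha=a$.
\end{enumerate}
Then $Z_t\in M$, and $q$ witnesses that $\bar z=\langle z_j:j<t\rangle\in Z_t$.

For $j<t$, let $Z_j$ be the set of sequences $w$ of length $j$ such that, for every $\gamma<\omega_1$, $w^\smallfrown z\in Z_{j+1}$ for some $z$ with all entries at least $\gamma$. If $w\notin Z_j$, let $f(w)$ be the least $\gamma$ for which this fails. Since $f\in M$ and $\gamma_j\in C_M$, we have $f(w)<\gamma_j$ whenever the entries of $w$ are below $\gamma_j$. So $\bar z\up(j+1)\in Z_{j+1}$ implies $\bar z\up j\in Z_j$. Hence $\emptyset\in Z_0$.

We claim that there are patterns $\sigma_j\in\Gamma^{L\cup K_j}$ for $j<t$ and a tree $T$ of finite sequences, with all maximal nodes in $Z_t$, such that
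\begin{enumerate}\setcounter{enumi}{3}
\item for every $w\in T$ of length $j<t$, $\{z:w^\smallfrown z\in T\}$ is an array indexed by a subset of $B$ for which $\sigma_j$ is $\jj$-full.
\end{enumerate}
We construct such a tree above every $w\in Z_j$, by downward induction on $j$. The patterns $\sigma_j,\dots,\sigma_{t-1}$ may depend on $w$. Choose uncountably many $z$ with non-overlapping supports such that $w^\smallfrown z\in Z_{j+1}$. By thinning, assume that their trees have the same patterns $\sigma_{j+1},\dots,\sigma_{t-1}$. Since $\jj$ is free over $B$, the resulting array has a $\jj$-full pattern $\sigma_j$. This proves the claim. By elementarity, we may take $T\in M$.

Applying Lemma \ref{lem basic} (iii) at each level of $T$, we get the following.
\begin{enumerate}\setcounter{enumi}{4}
\item For all $V\in\jj$ and $i_0,\dots,i_{t-1}\in\mathbb Z_n$, some element of $Z_t\cap M$ satisfies
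\[\beta'_j\notin V\quad\text{and}\quad c(b_{\beta'_j}\cup a\up K_j,\delta)=\sigma_j+i_j\quad\text{for all }j<t.\]
\end{enumerate}
Such an element has witnesses $r,\alpha\in M$ to (2) and (3). It remains to choose $V$ and the $i_j$ so that $c(a,\delta)\in O$ and Lemma \ref{lem amalgamation} applies to $r$.\medskip

\textbf{Case 1.} The task is of kind (T1).\medskip

Let $V=\bigcup_{y\in F_q\setminus M}W_y$. Since $\sigma=\bigcup_j\sigma_j\in\Gamma^K$, there is $i$ with $\sigma+i\in O$. Let $i_j=i$ for all $j$. Then $c(a,\delta)=\sigma+i\in O$, and $F_r\setminus F_{\bar q}$ avoids $V$.\medskip

\textbf{Case 2.} The task is of kind (T2).\medskip

Since $O^*$ is a transversal, there are $g_j\in\mathbb Z_2$ with
\[\sigma_j\up L+g_j+(j\bmod 2)\in O^*.\]
Let $\sigma=\bigcup_j(\sigma_j\up K_j+g_j)$. Since $\Gamma=\mathbb Z_2$, there is $i$ with $\sigma+i\in O$. Let $V=\emptyset$ and $i_j=g_j+i$. Then $c(a,\delta)=\sigma+i\in O$.

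Each $x\in F_r\setminus F_{\bar q}$ contains some $\beta'_j$ with $j\equiv i\pmod 2$, and for this $j$ we have $c(b_{\beta'_j},\delta)\in O^*$. By (1), $x\notin W_y$ for all $y\in F_q\setminus M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm step}]
Apply Lemma \ref{lem key} to the array on $\omega_1$ with no coordinates. This shows that $M$-adequate conditions are $(M,\pp)$-generic. So $\pp$ is proper.

Suppose $p$ forces that $(\dot\ba,\check O)$ is an obstruction. Fix $M$ containing these objects and an $M$-adequate $q\leq p$. Apply Lemma \ref{lem key} to all extensions of $q$ and all $\xi<\delta_M$. It follows that $q$ forces $\bigcup_{s\in O}Y(\dot\ba,s,\delta_M)$ to be unbounded in $\delta_M$, contradicting Lemma \ref{lem obstruction} (i). So $\pp$ preserves goodness.

Next let $M,M',h,p$ be as in the isomorphism property. We may assume that both models contain the parameters defining $\pp$. Then $N_M=N_{M'}$; let $\delta=\delta_M$. For $r\in\pp\cap M$, we have $h(r)=(F_r,\nn_r,h(C_r))$ and $h(C_r)\cap\delta=C_r\cap\delta$. Put
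\[q=(F_p,\ \nn_p\cup\{N_M\},\ (C_p\cap\delta)\cup(C_M\cap C_{M'})).\]
This condition is $M$-adequate and extends both $p$ and $h(p)$. Let $q'\leq q$ and $r\in\pp\cap M$. Then $C_{q'}\setminus\delta\subseteq C_r\cap h(C_r)$, so $q'\leq r$ iff $q'\leq h(r)$. Thus $q$ is as required.

Finally, fix $M$ and a $C_M$-separated $x\in R$ above $\delta_M$. The condition
\[q_0=(\{x\},\{N_M\},\delta_M\cup C_M)\]
is $M$-adequate. It forces that the independent set $\bigcup_{p\in\dot G}F_p$ belongs to $M[\dot G]$ and is not contained in $M[\dot G]$. So this set is forced to be uncountable. The preceding arguments also apply below $q_0$, so $\{p\in\pp:p\leq q_0\}$ is the required poset.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorems \ref{thm main} and \ref{thm MA}]
By Lemma \ref{lem Cohen}, we may start from a model of GCH with a good coherent coloring $c$. We perform a countable support iteration of length $\omega_2$. At each stage, bookkeeping provides an object coded by a subset of $\omega_1$, and we proceed as follows.
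\begin{enumerate}
\item If the object is a task of kind (T1), we force with the poset of Theorem \ref{thm step}.
\item If it is a ccc poset $\qq$ on $\omega_1$ that forces $c$ to be good, we force with $\qq$.
\item If it is any other ccc poset $\qq$ on $\omega_1$ and $\Gamma=\mathbb Z_2$, we add an uncountable antichain to $\qq$ as described below.
\end{enumerate}
In all other cases, we force with the trivial poset.

In case (3), take $\bb$, $O$ and $q_\alpha$ as in Lemma \ref{lem obstruction} (ii). Let $O^*=O$, and let $R$ be the set of $\{\alpha,\beta\}\in[B]^2$ such that $q_\alpha$ and $q_\beta$ are compatible. Since $\qq$ is ccc, every uncountable subset of $B$ includes a member of $R$. Applying this to $C$-separated subsets shows that we have a task of kind (T2).

Use Theorem \ref{thm step} to add an uncountable independent $F\subseteq R$. For $x\in F$, let $q_x$ extend $q_\alpha$ for both $\alpha\in x$. If $x<y$ are in $F$, then $c(b_\alpha,\min(y))\in O$ for some $\alpha\in x$. So $q_\alpha$ and $q_{\min(y)}$ are incompatible. Thus $\{q_x:x\in F\}$ is an uncountable antichain.

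By Facts \ref{fact proper} and \ref{fact pic}, the iteration is proper and $\omega_2$-cc, and every subset of $\omega_1$ appears at an intermediate stage. The usual count of names shows that $2^{\omega_1}=\omega_2$ throughout. So the bookkeeping can be arranged to consider every object at cofinally many stages. By Lemma \ref{lem iteration}, $c$ is good at every stage and in the final model.

Suppose $\langle W_\beta:\beta\in B\rangle$ generates an ideal that is free over $B$ in the final model. For a given array, smallness of a pattern with respect to this ideal is absolute. So the ideal is free over $B$ in every intermediate model that contains the sequence. Hence the sequence was treated in case (1), and $\mathrm F(c)$ holds in the final model. By Theorem \ref{thm S}, there are no S spaces.

For the forcing axioms, it suffices to consider a ccc poset $\qq$ on $\omega_1$ and $\omega_1$ many dense sets. Choose a stage at which these sets have appeared and $\qq$ is considered. Then $\qq$ is ccc at that stage. If case (2) applies, the required filter is added.

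Suppose $n=2$ and $\Gamma=\mathbb Z_2$. Case (3) cannot apply, because $\qq$ is ccc in the final model. So MA$_{\omega_1}$ holds, and $2^\omega=\omega_2$. Together with Lemma \ref{lem negative} (ii), this proves Theorem \ref{thm MA}.

Suppose $\Gamma=\{0\}$ and $\qq$ has property K in the final model. If case (2) does not apply, take $\bb$, $O$ and $q_\alpha$ as in Lemma \ref{lem obstruction} (ii). In the final model, the $q_\alpha$ are pairwise compatible on an uncountable set of indices. This gives an obstruction, which is impossible. So Theorem \ref{thm main} (iv) holds. Parts (ii) and (iii) follow from Lemma \ref{lem negative} (i) and Theorem \ref{thm colors}.
\end{proof}

\section{Thin Kurepa families}

We recall the definition from \cite{Peng}. Let $\mcf$ be a collection of non-overlapping subfamilies of $[\omega_1]^{<\omega}$. For $\mcf'\subseteq\mcf$, let $cl(a,\mcf')$ be the least superset of $a$ that includes every member of $\bigcup\mcf'$ that it meets. Then $\mcf$ is a \emph{thin Kurepa family} if the following hold.
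\begin{enumerate}[{\rm (K1)}]
\item $\{\msa\cap[\alpha]^{<\omega}:\msa\in\mcf\}$ is countable for each $\alpha<\omega_1$.
\item Each uncountable pairwise disjoint subfamily of $[\omega_1]^{<\omega}$ has uncountable intersection with some member of $\mcf$.
\item $cl(a,\mcf')$ is finite whenever $a\subseteq\omega_1$ and $\mcf'\subseteq\mcf$ are finite.
\end{enumerate}
By \cite[Fact 1]{Peng}, $\diamondsuit^+$ gives a collection of non-overlapping families satisfying (K1) and (K2). In \cite{Peng}, (K3) is then obtained by forcing. We show that it can be arranged in ZFC.

\begin{lem}\label{lem types}
There is a partition $\{T_j:j<\omega\}$ of $[\omega_1]^{<\omega}$ with the following property. If $\mcf'$ is a finite collection of pairwise disjoint families, each contained in some $T_j$, then $cl(a,\mcf')$ is finite for every finite $a$.
\end{lem}
\begin{proof}
We use Todorcevic's function $\rho:[\omega_1]^2\ra\omega$ from \cite{T87}. The sets $\{\alpha<\beta:\rho(\alpha,\beta)\leq m\}$ are finite, and for $\alpha<\beta<\gamma$,
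\[\rho(\alpha,\gamma)\leq\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\},\qquad\rho(\alpha,\beta)\leq\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}.\]
Let $\alpha<_m\beta$ if $\alpha<\beta$ and $\rho(\alpha,\beta)\leq m$. Then $<_m$ is a tree order in which every node has finite height, and these orders increase with $m$.

Say a nonempty finite set $b$ has \emph{type} $(m,h)$ if $m$ is least such that $b$ is a $<_m$-chain, and $h$ is the $<_m$-height of $\max(b)$. Partition $[\omega_1]^{<\omega}$ by type, with $\emptyset$ in a separate class. We use the following observation.
\begin{enumerate}
\item If $v_0,v_1,\dots$ are distinct and consecutive terms are $<_m$-comparable, then their $<_m$-heights tend to infinity.
\end{enumerate}
Indeed, suppose all terms of some tail have height at least $h$. Then they all lie in the cone of a single node of height $h$. That node occurs at most once, so all terms of a later tail have height at least $h+1$.

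Given $\mcf'$, join two ordinals if they belong to a common member of $\bigcup\mcf'$. This graph is locally finite, and $cl(a,\mcf')$ is the union of the components that meet $a$.

Suppose some component is infinite. By K\"onig's lemma, it contains an infinite path of distinct vertices. Label each edge of the path with the type of a member of $\bigcup\mcf'$ containing it. There are only finitely many labels. Among those that occur infinitely often, choose $(m,h)$ with $m$ largest. On a tail of the path, consecutive vertices are $<_m$-comparable, and infinitely many vertices have $<_m$-height at most $h$. This contradicts (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm kurepa}]
Let $\mcf$ be a collection of non-overlapping families satisfying (K1) and (K2). Since there are only countably many $T_j$, the collection
\[\{\msa\cap T_j:\msa\in\mcf,\ j<\omega\}\]
still satisfies (K1) and (K2). It satisfies (K3) by Lemma \ref{lem types}.
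\end{proof}

\end{document}
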